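# Area-minimizing surfaces of every genus in Sol₃, and a Jenkins–Serrin problem at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study area-minimizing boundaries in Sol₃ with Jenkins–Serrin data prescribed at both ends of the vertical direction. For data with $2m+1$ jumps at one end and $2n+1$ at the other, a solution always exists. After a large dilation of the data, it is a once-punctured surface of genus exactly $mn$. For bi-infinite data we characterize when a large dilation has a uniformly asymptotic solution, and we obtain solutions of infinite genus. Thus Sol₃ contains connected area-minimizing boundaries of every genus $0\le g\le\infty$.

## 1. Introduction

Jenkins and Serrin [JS] characterized the planar domains that carry minimal graphs with prescribed infinite boundary values. Their model example is Scherk's surface $e^z\cos x=\cos y$. The theory was later extended to $\mathbb H^2\times\mathbb R$ (see [CR]), and by Nguyen [Ng] to Killing graphs in
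$$\mathrm{Sol}_3=(\mathbb R^3,\ e^{2z}dx^2+e^{-2z}dy^2+dz^2).$$
General Killing submersions are treated in [DMN]. Recently, Del Prete, Manzano and Santiago [DMS] constructed entire minimal Killing graphs in Sol₃ whose data jump at finitely many prescribed points at one end of the $z$-direction.

Entire minimal Killing graphs minimize area, and they are topological planes. It is natural to ask what other area-minimizing boundaries exist. In $\mathbb R^3$ there are only flat planes. In $\mathbb H^3$ and $\mathbb H^2\times\mathbb R$ every open orientable surface occurs [MW, Co], but those spaces satisfy a linear isoperimetric inequality and Sol₃ does not. Menezes [Me] constructed periodic Scherk surfaces in Sol₃. As far as I know, no area-minimizing boundary of positive genus in Sol₃ has appeared in the literature.

The purpose of this paper is to obtain every genus by prescribing data at both ends. Let $X,Y\subset\mathbb R$ be closed discrete sets. Distribute the components of $\mathbb R\setminus X$ alternately into two sets $A,A'$, and those of $\mathbb R\setminus Y$ into $B,B'$. For finite sets, put the right half-lines in $A$ and $B$.

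A *solution for $(X,Y)$* is a connected area-minimizing boundary, with sides $E$ and $E'$, such that:

- each compact subset of $A\times\mathbb R$ (resp. $A'\times\mathbb R$), placed at height $z$, lies in $E$ (resp. $E'$) for all large $z$;
- the same holds for $\mathbb R\times B$ (resp. $\mathbb R\times B'$) as $z\to-\infty$.

**Theorem 1.** *Let $X$ and $Y$ have $2m+1$ and $2n+1$ points.*

1. *There is a solution for $(X,Y)$.*
2. *For all large $\lambda$, there is a solution for $(\lambda X,\lambda Y)$ with genus exactly $mn$ and exactly one end.*

Now let $X=\{x_i\}$ and $Y$ be unbounded in both directions, and let $\rho_i$ be the distance from $x_i$ to the rest of $X$. We call a solution *uniform* if the following holds, together with its analogue at $z=-\infty$. For each $\eta>0$ there is $T$ such that any point with $z\ge T$ and $|x-x_i|\ge\eta\rho_i$ for all $i$ lies in $E$ if $x\in A$, and in $E'$ if $x\in A'$. Write $\underline d_X$ and $\overline d_X$ for the infimum and supremum of the gaps of $X$.

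**Theorem 2.** *Let $X$ and $Y$ be unbounded in both directions.*

1. *If a uniform solution exists, the gaps of $X$ and $Y$ are bounded above and away from zero.*
2. *If the gaps are so bounded and $\underline d_X\,\underline d_Y>16\,(\overline d_X\,\overline d_Y)^{1/2}$, there is a uniform solution of infinite genus.*

*Hence the condition in (1) is necessary and sufficient for $(\lambda X,\lambda Y)$ to have a uniform solution for all large $\lambda$.*

**Corollary.** *Sol₃ contains a connected, properly embedded area-minimizing boundary of each genus $0\le g\le\infty$.*

The main idea is that Scherk's surface has an explicit approximate analogue $f(x)e^z+g(y)e^{-z}=0$, where $f$ and $g$ are piecewise quadratic with zero sets $X$ and $Y$. We show that the minimizer stays close to this model except near $|z|=\log\lambda$, where it is close to an entire Killing graph. I do not determine whether area-minimizing boundaries with several ends exist.

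Several classical tools are used: subcalibrations [BDG, DP], the sweeping principle, a uniqueness argument of Collin–Krust type [CK], $p$-harmonic approximation [Ju], and differential inequalities in the style of De Giorgi.

Section 2 contains preliminaries, and Section 3 the existence and uniqueness tools. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5.

## 2. Preliminaries

### 2.1. A model of Sol₃

The volume form is $dx\,dy\,dz$. The frame
$$E_1=e^{-z}\partial_x,\qquad E_2=e^z\partial_y,\qquad E_3=\partial_z$$
is orthonormal and divergence free. The planes $x=c$, $y=c$, $z=c$ have area elements $e^{-z}dy\,dz$, $e^zdx\,dz$, $dx\,dy$. Translations and reflections in $x$ and in $y$ are isometries, and so are
$$(x,y,z)\mapsto(\lambda x,\ y/\lambda,\ z-\log\lambda),\qquad \sigma(x,y,z)=(y,x,-z).$$

### 2.2. Minimizing sets

Let $P(E;U)$ denote the perimeter of $E$ in $U$. We often use
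$$P(E\cup L;U)+P(E\cap L;U)\le P(E;U)+P(L;U).\tag{2.1}$$
A set $E$ is *minimizing* if $P(E;U)\le P(L;U)$ whenever $U$ is bounded and open and $E\triangle L\Subset U$. Its boundary is then an *area-minimizing boundary*. The set is *subminimizing* if the inequality holds for all such $L\subset E$, and *superminimizing* if its complement is subminimizing.

We recall three standard facts [Gi, Si].

**(M1)** A minimizing set agrees almost everywhere with an open set $E$ whose boundary is a smooth, properly embedded minimal surface. We write $E'$ for the complement of $\overline E$. Sets that are minimizing in larger and larger balls subconverge to a minimizing set, and their boundaries converge smoothly with multiplicity one.

**(M2)** By (M1) and homogeneity, there is a universal $r_0>0$ such that each point of $\partial E$ is touched by a ball of radius $r_0$ in $E$ and by one in $E'$.

**(M3)** Each component of $\partial E$ separates $\mathbb R^3$ and is itself an area-minimizing boundary. If $S\subset E$ and $S'\subset E'$ are connected, some component separates them, since a generic path from $S$ to $S'$ crosses $\partial E$ an odd number of times.

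### 2.3. The minimal surface equations

Put $s=e^z$. By [Ng], the graph $x=u(y,s)$ is minimal if and only if
$$\operatorname{div}_0X_u=0,\qquad X_u=\frac{s^2Du}{\sqrt{1+s^4|Du|^2}},\tag{2.2}$$
where $D$ and $\operatorname{div}_0$ are the Euclidean operators of the half-plane $s>0$.

For level sets we use
$$\mathfrak M\Phi=|\nabla\Phi|^2\Delta\Phi-\tfrac12\langle\nabla\Phi,\nabla|\nabla\Phi|^2\rangle,$$
which equals $|\nabla\Phi|^3\operatorname{div}(\nabla\Phi/|\nabla\Phi|)$ at regular points. Thus $\mathfrak M\Phi>0$ on $\{\Phi=0\}$ means that $\{\Phi>0\}$ is strictly mean concave.

**Proposition 2.1.** *Let $f,g$ be $C^{1,1}$ functions satisfying*
$$f'^2=1+2ff'',\qquad g'^2=1+2gg''.\tag{2.3}$$
*Let $\Phi=f(x)e^z+g(y)e^{-z}-\varepsilon(z)$, and put $\alpha=f''e^{-z}$, $\beta=g''e^z$. On $\{\Phi=0\}$,*
$$\begin{aligned}\mathfrak M\Phi={}&2\varepsilon(1+\alpha\beta)-f'^2(\varepsilon''+\varepsilon')-g'^2(\varepsilon''-\varepsilon')\\&+\alpha\big[1+(\varepsilon+\varepsilon')^2\big]+\beta\big[1+(\varepsilon-\varepsilon')^2\big].\end{aligned}\tag{2.4}$$

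*Proof.* Put $U=fe^z$, $V=ge^{-z}$ and $q=U-V-\varepsilon'$. Then $\nabla\Phi=f'E_1+g'E_2+qE_3$. Where $U+V=\varepsilon$, we get
$$\mathfrak M\Phi=(\varepsilon-\varepsilon'')(f'^2+g'^2)+\alpha(g'^2+q^2)+\beta(f'^2+q^2)-q(f'^2-g'^2).$$
There we also have $f'^2=1+2U\alpha$, $g'^2=1+2V\beta$ and $q=2U-(\varepsilon+\varepsilon')=(\varepsilon-\varepsilon')-2V$. Therefore
$$\begin{aligned}\alpha(q^2-2Uq)&=\alpha(\varepsilon+\varepsilon')^2-(f'^2-1)(\varepsilon+\varepsilon'),\\ \beta(q^2+2Vq)&=\beta(\varepsilon-\varepsilon')^2-(g'^2-1)(\varepsilon-\varepsilon'),\\ \alpha g'^2+\beta f'^2&=\alpha+\beta+2\alpha\beta\varepsilon.\end{aligned}$$
Substitution gives (2.4). ∎

### 2.4. A lower bound for the genus

Fix $c_0<\dots<c_{2m+1}$, $d_0<\dots<d_{2n+1}$ and $h>0$. Let $\Gamma$ be the union of the segments
$$\{c_i\}\times[d_0,d_{2n+1}]\times\{h\},\qquad [c_0,c_{2m+1}]\times\{d_j\}\times\{-h\},\qquad \{(c_i,d_j)\}\times[-h,h]$$
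with $i,j$ odd. Define $\Gamma'$ in the same way with $i,j$ even.

**Lemma 2.2.** *A connected, properly embedded surface $\Sigma$ that separates $\Gamma$ from $\Gamma'$ has genus at least $mn$.*

*Proof.* For $1\le k\le m$ and $1\le l\le n$, let $\gamma_{kl}\subset\Gamma$ be the loop over the boundary of $[c_{2k-1},c_{2k+1}]\times[d_{2l-1},d_{2l+1}]$. Let $\gamma'_{kl}\subset\Gamma'$ be the loop over the boundary of $[c_{2k-2},c_{2k}]\times[d_{2l-2},d_{2l}]$.

The projections of these two loops cross twice, once with each loop on top, so their linking number is $\pm1$. The rectangles of $\gamma_{kl}$ and $\gamma'_{k'l'}$ are disjoint unless $k'\ge k$ and $l'\ge l$. So the linking matrix is triangular and invertible.

Let $E\supset\Gamma$ and $E'\supset\Gamma'$ be the sides of $\Sigma$. The Mayer–Vietoris sequence gives
$$H_1(\Sigma)\cong H_1(\overline E)\oplus H_1(\overline{E'}).\tag{2.5}$$
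Under this isomorphism, the intersection number of $(\xi,\xi')$ and $(\zeta,\zeta')$ is $\pm(\operatorname{lk}(\xi,\zeta')-\operatorname{lk}(\xi',\zeta))$. Hence the intersection form has rank at least $2mn$. ∎

## 3. Barriers, existence theorem and maximum principle

**Lemma 3.1.** *Let $\Omega$ be Sol₃ or an open half-space bounded by a plane $z=c$. Let $\Phi$ be $C^{1,1}$, and let $D=\{\Phi>0\}\cap\Omega$. Suppose that $\{\Phi=0\}$ meets each orbit of $\partial_y$ in $\Omega$ once, transversally, or that this holds for $\partial_x$. Suppose also that $\mathfrak M\Phi\ge0$ almost everywhere on $\{\Phi=0\}\cap\Omega$.*

1. *The set $D$ is subminimizing in $\Omega$.*
2. *If $G$ is subminimizing in Sol₃ and $\overline{D\setminus G}\subset\Omega$, then $G\cup D$ is subminimizing in Sol₃.*

*Proof.* Extend the outer unit normal of $D$ along the Killing field. The resulting unit field $N$ satisfies $\operatorname{div}N\le0$. For a compactly supported perturbation $L\subset D$, the divergence theorem gives
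$$P(D;U)-P(L;U)\le\int_{D\setminus L}\operatorname{div}N\le0.$$

For (2), let $L\subset G\cup D$ be a compactly supported perturbation. By (2.1), replacing $L$ with $L\cup G$ does not increase the perimeter. Since $D\setminus(L\cup G)\Subset\Omega$, the same argument in $\Omega$ allows us to add $D$. ∎

**Proposition 3.2 (Existence).** *A subminimizing set $S$ is contained in a smallest superminimizing set $\widehat S$, and $\widehat S$ is minimizing. An isometry that maps $S$ into $S$ maps $\widehat S$ into $\widehat S$.*

*Proof.* Let $U_k$ be concentric balls of radius $k$. Minimize $P(L;U_{k+1})$ among sets with $S\subset L\subset S\cup U_k$, and let $L_k$ be a minimizer of least volume. By (2.1), adding $S$ to a competitor does not increase its perimeter. So $L_k$ is minimizing in $U_k$.

If $W\supset S$ is superminimizing, (2.1) shows that $L_k\cap W$ is also a minimizer. Hence $L_k\subset W$. Any limit of the $L_k$ is therefore the required set. The last statement follows from its characterization. ∎

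**Proposition 3.3 (Maximum principle at infinity).** *Two entire solutions of (2.2) satisfying*
$$s\,|u_1-u_2|\le C\min(s,1/s)^{3/4}$$
*are equal.*

*Proof.* We use the inequality $s^2\langle Du_1-Du_2,X_{u_1}-X_{u_2}\rangle\ge|X_{u_1}-X_{u_2}|^2$ from [Ng, §3.1]. Testing the difference of the equations with $\zeta^2(u_1-u_2)$ gives
$$\int\zeta^2s^{-2}|X_{u_1}-X_{u_2}|^2\le4\int s^2(u_1-u_2)^2|D\zeta|^2.$$
Take $\zeta$ to be the product of a linear cutoff between the radii $\rho$ and $2\rho$ and one between $s=2\kappa$ and $s=\kappa$. The right side is at most $C'(\rho^{-1}+\rho\sqrt\kappa)$.

Let $\kappa\to0$ and then $\rho\to\infty$. We find that $u_1-u_2$ is constant, and it tends to $0$ as $s\to\infty$. ∎

## 4. Scherk surfaces of finite genus

### 4.1. The model surface and existence

Let $X,Y\subset[-R,R]$ have odd cardinalities, with all gaps at least $2a$. Let $d_-(x)$ and $d_+(x)$ be the distances, possibly infinite, from $x$ to the nearest points of $X$ on its left and right. Define
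$$f=\pm\Big(\frac1{d_-}+\frac1{d_+}\Big)^{-1},$$
with the sign $+$ on $A$ and $-$ on $A'$. On a gap $(c-l,c+l)$ this is $\pm(l^2-(x-c)^2)/2l$. On each half-line it is linear with slope $1$.

Thus $f$ is $C^{1,1}$, satisfies (2.3), and has $|f'|=1$ on $X$. Moreover,
$$|f'|\le1,\qquad |f''|\le\frac1a,\qquad |f-x|\le R,\qquad |f|\ge\tfrac12\operatorname{dist}(x,X).\tag{4.1}$$
Shrinking $A$ decreases $f$. Define $g$ from $Y$ in the same way, and put
$$F=f(x)e^z+g(y)e^{-z}.$$

*Proof of Theorem 1(1).* Consider
$$G=\{(x-R)e^z+(y-R)e^{-z}>0\},$$
$$D_X=\Big\{ae^z>1,\quad f(x)e^{2z}+y>R+\frac{\log(ae^z)}a+\frac{3R}{a^2}\Big\}.$$
By (2.4), $\partial G$ is minimal; it is one of the explicit graphs of [DMS]. So $G$ is subminimizing.

For $D_X$, apply (2.4) to $f$, the function $y-R$, and $\varepsilon=e^{-z}(z/a+\text{const})$. This gives
$$\mathfrak M\Phi=\frac{e^{-z}}a(3+f'^2)+f''e^{-z}\Big(1+\frac{e^{-2z}}{a^2}\Big)>0\qquad\text{for }ae^z\ge1.$$
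By (4.1), the points of $D_X$ with $a^2e^{2z}\le3/2$ lie in $G$. Two applications of Lemma 3.1 show that
$$S=G\cup D_X\cup\sigma(D_Y)$$
is subminimizing. It is connected, and it lies in $\{F>0\}$ by (4.1).

Apply the same construction to $(-X,-Y)$ and rotate by $(x,y,z)\mapsto(-x,-y,z)$. We obtain a connected subminimizing set $S'\subset\{F<0\}$. By Proposition 3.2, the minimizing set $E=\widehat S$ satisfies
$$S\subset E,\qquad S'\subset E'.$$
Each compact subset of $A\times\mathbb R$ lies in $D_X$ at all large heights, and similarly for the other data. So a component $\Sigma$ of $\partial E$ separating $S$ from $S'$ is a solution. ∎

### 4.2. The position of the solution

We now dilate the data by $\lambda$ and keep the notation above, so that $R=\lambda R_0$ and $a=\lambda a_0$. All constants are independent of $\lambda$, which is assumed large.

We first note that
$$S\supset\{|z|\le\log\lambda\}\cap\Big(\{fe^{2z}+y\ge2R\}\cup\{ge^{-2z}+x\ge2R\}\Big).\tag{4.2}$$
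Indeed, a point with $|z|\le\log\lambda$ and $fe^{2z}+y\ge2R$ lies in $D_X$ if $ae^z>1$, and in $G$ otherwise.

**Proposition 4.1.** *There is a positive, even, continuous function $\varepsilon$ such that $e^{-z}\varepsilon(z)$ is nonincreasing,*
$$\varepsilon(z)\le C\exp\Big(-\tfrac34\big||z|-\log\lambda\big|\Big),\tag{4.3}$$
*and*
$$M:=\{F>\varepsilon\}\subset E,\qquad M':=\{F<-\varepsilon\}\subset E'.$$

*Proof.* We treat $E$. The argument for $E'$ is the same, and we choose constants that work for both. For an interval $I$, let $tI$ be the concentric interval with $t$ times its length.

**Assertion 1.** *If $I$ and $J$ are bounded components of $A$ and $B$, then $E$ contains $\frac12I\times\frac12J\times[-\log\lambda,\log\lambda]$.*

By (4.2), there is a constant $h$ such that $E$ contains the points over $\frac34I\times\frac34J$ with $h\le|z|\le\log\lambda$. For $t<3/4$, put $Q_t=tI\times tJ\times(-h,h)$, and let $v(t)$ be the volume of $E'\cap Q_t$.

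Comparison with $E\cup Q_t$ gives $P(E;Q_t)\le Cv'(t)/\lambda$ for almost every $t$. A vertical segment of $Q_t$ that meets $E'$ crosses $\partial E$ at least twice, so $v(t)\le hP(E;Q_t)$. Hence $v'\ge c\lambda v$, and
$$v(2/3)\le C\lambda^2e^{-c\lambda/12}.$$
If $\partial E$ met $Q_{1/2}$, then (M2) would give a ball of radius $r_0$ in $E'\cap Q_{2/3}$. This is impossible for large $\lambda$. ◇

Fix $\theta\in(0,1/4]$. For $t\in[0,1]$, shrink each bounded component $I$ of $A$ to $(1-t+t\theta)I$. At the same time, move the endpoint of the half-line of $A$ linearly from its initial position to $2R$. Let $f_t\le f$ be the corresponding function, and define $g_t\le g$ likewise.

**Assertion 2.** *If $\theta$ is a sufficiently small constant, then $E$ contains $\{f_1e^z+g_1e^{-z}\ge0,\ |z|\le\log\lambda\}$.*

Take a point of this set. If $x\ge2R$, then $f_1=x-2R$, so $ge^{-2z}+x\ge2R$ and (4.2) applies. The case $y\ge2R$ is the same.

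Otherwise, by symmetry, we may assume $f_1(x)\ge0$. Then $x\in\overline{\theta I}$ for some $I$, and $f_1(x)\le C\theta f(x)$. If $y$ lies in some $\frac12J$, Assertion 1 applies. If not, then $-g_1(y)\ge c(2R-y)$, with $c>0$ independent of $\theta\le1/4$. Thus
$$C\theta fe^{2z}\ge f_1e^{2z}\ge-g_1\ge c(2R-y).$$
For $C\theta\le c$, (4.2) applies again. ◇

Fix such a $\theta$, and choose $K>0$ with $|f_t''|,|g_t''|\le K/\lambda$. Choose
$$0<\delta\le\min\Big(\frac14,\frac1{12KR_0}\Big),\qquad\gamma=1-\delta,\qquad\Lambda\ge\max\Big(6R_0,\frac{8K}\delta\Big).$$
Define
$$\varepsilon(z)=\begin{cases}\Lambda\lambda^{-\gamma}\cosh\gamma z,&|z|\le z_0,\\ e^{-|z|}(3R+|z|-z_0),&|z|\ge z_0,\end{cases}$$
where $z_0>0$ is determined by continuity, that is, by $\Lambda\lambda^{-\gamma}e^{z_0}\cosh\gamma z_0=3R$. Then $z_0\le\log\lambda$, and $z_0-\log\lambda$ tends to a finite limit $z_\infty$. This gives (4.3). The monotonicity of $e^{-z}\varepsilon$ is immediate.

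If $z\ge z_0$ and $F\ge\varepsilon$, then $fe^{2z}+y\ge2R+z-z_0$, so the point lies in $D_X$. Hence
$$\{F\ge\varepsilon,\ |z|\ge z_0\}\subset S.\tag{4.4}$$

We treat the remaining slab by sweeping. To gain compactness, replace $f_t$ by $f_t-\eta\xi^2$, where $\eta>0$, $\xi=(x_0^t-x)_+$, and $x_0^t$ is the first zero of $f_t$. Replace $g_t$ by $g_t-\eta\zeta^2$ in the same way. These functions still satisfy (2.3). Let $\Phi_t$ be the function of Proposition 2.1 built from them and $\varepsilon$, and put
$$C_t=\{\Phi_t\ge0,\ |z|\le z_0\}\setminus G.$$
On $C_t$ we have $\eta(\xi^2e^z+\zeta^2e^{-z})\le4R\cosh z$. Thus $x$ and $y$ are bounded below on $C_t$. They are then bounded above because $C_t$ avoids $G$. So the $C_t$ lie in a fixed compact set. Also, for fixed $\lambda$, the squared first derivatives of the modified functions are at most $1+o(1)$ on $C_t$ as $\eta\to0$.

**Assertion 3.** *For $\lambda$ large and then $\eta$ small, $\mathfrak M\Phi_t\ge\delta\varepsilon/2$ on $\{\Phi_t=0,\ |z|<z_0\}$ near $C_t$.*

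By symmetry assume $z\ge0$, and put $\tau=e^z/\lambda\le1$. Then $\varepsilon\ge\Lambda\tau/2$ and $\tau\varepsilon\le3R_0$. Since $\varepsilon''=\gamma^2\varepsilon$ and $0\le\varepsilon'\le\gamma\varepsilon$, the first line of (2.4) is at least $(2\delta-o(1))\varepsilon$.

For the second line, we have
$$|\alpha|+|\beta|\le2K\tau\le\tfrac12\delta\varepsilon,\qquad|\alpha|(\varepsilon+\varepsilon')^2\le4K\lambda^{-1}\varepsilon(0)\,\varepsilon=o(1)\,\varepsilon.$$
Finally, $\varepsilon-\varepsilon'=\delta\varepsilon+\gamma\varepsilon(0)e^{-\gamma z}$, so
$$|\beta|(\varepsilon-\varepsilon')^2\le6KR_0\delta^2\varepsilon+2K\lambda^{-1}\varepsilon(0)^2\le\big(\tfrac12\delta+o(1)\big)\varepsilon.$$
The total is at least $(\delta-o(1))\varepsilon$. ◇

The set of $t$ for which $C_t\subset E$ is open, and it contains $1$ by Assertion 2. Let $t$ be a limit of such parameters, and suppose that $p\in C_t\setminus E$. By (4.4), $|z(p)|<z_0$. Near $p$, the set $\{\Phi_t>0\}$ lies in $E$, so $\Phi_t(p)=0$.

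By Assertion 3, $\nabla\Phi_t(p)\ne0$, and a strictly mean concave $C^{1,1}$ domain touches the minimal surface $\partial E$ from inside. This contradicts the maximum principle [GT, Theorem 9.6]. Thus $C_0\subset E$. Letting $\eta\to0$ and using (4.4), we obtain $M\subset E$. ∎

### 4.3. The topology of the solution

Near $|z|=\log\lambda$ the function $\varepsilon$ is not small, so Proposition 4.1 does not yet exclude further handles. Consider the vector field
$$W=z_+f'(x)\,\partial_x+z_-g'(y)\,\partial_y,\qquad z_\pm=\max(\pm z,0).$$
Its flow preserves $z$ and does not decrease $F$. So it maps $M$ into itself for positive times.

**Proposition 4.2.** *Let $\lambda$ be large. If the ball $B(q,r_0)$ lies in $E$, then the forward orbit of $q$ stays in $E$ and enters $M$.*

*Proof.* Suppose that this fails at points $q=(x,y,z)$ along a sequence $\lambda\to\infty$. Then $|F(q)|\le\varepsilon(z)\le C$. By symmetry we may assume $z\ge0$.

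The points $(x,y,z\pm r_0/2)$ lie in $E$, so $F\ge-C$ there. It follows that $|f(x)|e^z$ and $|g(y)|e^{-z}$ are bounded. By (4.1), $|x-x_i|\le Ce^{-z}$ for some $x_i\in X$.

Since $|f'|$ is close to $1$ near $x_i$, moving $x$ by $r_0e^{-z}/2$ in the appropriate direction lowers $F$ by at least $r_0/4$. The new point is still in $E$, so $2\varepsilon(z)\ge r_0/4$. By (4.3), $z-\log\lambda$ is bounded. Hence so is $y/\lambda$.

Apply the isometries
$$(x,y,z)\mapsto\big(\lambda f'(x_i)(x-x_i),\ y/\lambda,\ z-\log\lambda\big).$$
Along a subsequence, the sets $E$ converge to a minimizing set $E_\infty$, and the points $q$ converge to some $q_\infty\in E_\infty$. The functions $F$ converge to
$$F_\infty=xe^z+\bar g(y)e^{-z},$$
where $\bar g$ is the function of the undilated set $Y$. Passing to the limit in $D_X\cup M\subset E$ gives
$$E_\infty\supset S_\infty:=\{xe^{2z}+y>R_0\}\cup\{F_\infty>\tfrac12\Lambda e^{\gamma z},\ z<z_\infty\}.$$

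The first set has minimal boundary. The second is bounded by a $\partial_x$-graph, which is mean concave by the estimates of Assertion 3 with $\alpha=0$. Near $z=z_\infty$ the second set lies in the first, because $\frac12\Lambda e^{(1+\gamma)z_\infty}=3R_0$. So $S_\infty$ is subminimizing by Lemma 3.1.

Similarly, $E'_\infty$ contains the subminimizing set
$$S'_\infty=\{xe^{2z}+y<-R_0\}\cup\{F_\infty<-\tfrac12\Lambda e^{\gamma z},\ z<z_\infty\}.$$
On each orbit of $\partial_x$, the interval between $S'_\infty$ and $S_\infty$ has $x$-length at most $Cs^{-1}\min(s,1/s)^{3/4}$.

By Proposition 3.2, positive $x$-translations map $\widehat S_\infty$ into itself. Thus the Jacobi field generated by $\partial_x$ on its boundary has a weak sign. It cannot vanish identically on a component, since the boundary contains no full orbit. By the strong maximum principle it never vanishes. Therefore $\widehat S_\infty=\{x>u_1\}$ for an entire solution $u_1$ of (2.2).

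In the same way $\widehat{S'_\infty}=\{x<u_2\}$. Proposition 3.3 gives $u_1=u_2$, and so $E_\infty=\{x>u_1\}$.

Consequently, the segment from $q_\infty$ in the positive $x$-direction to a point where $F_\infty>C+1$ is a compact subset of $E_\infty$. For large $\lambda$, the orbit of $q$ follows a nearby segment. It therefore stays in $E$ and reaches $M$, a contradiction. ∎

*Proof of Theorem 1(2).* Push a loop of $\partial E$ a distance $r_0$ into $E$, and then apply the flow of $W$. By Proposition 4.2, the loop is homotopic in $\overline E$ to a loop in $M$. Since (2.5) also holds for $\partial E$, the map $H_1(M)\to H_1(\overline E)$ is onto.

We claim that $b_1(M)\le mn$. The set $M$ is covered by the sets
$$M_I=M\cap\{x\in I\},\qquad M^J=M\cap\{y\in J\},$$
where $I$ and $J$ run over the $m+1$ components of $A$ and the $n+1$ components of $B$. Since $f$ and $g$ are concave on $I$ and $J$, the horizontal slices of $M_I\cap M^J$ are convex. This set also contains a vertical line, so it is connected.

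A loop in $M_I$ can be moved, without decreasing $f$, into a plane $x=c$ with $c\in I$. This plane meets $M$ in $\{g(y)>\psi(z)\}$, where $\psi=\varepsilon e^z-f(c)e^{2z}$. From any point of the complementary set $\{g\le\psi\}$, we can first move in $y$, decreasing $g$, until $g\le0$. We can then let $z$ decrease to $-\infty$ without leaving that set, because $e^{-2z}\psi$ is nonincreasing. So the complement has no bounded component, and $H_1(M_I)=0$. Likewise $H_1(M^J)=0$.

The Mayer–Vietoris sequence now gives
$$b_1(M)\le(m+1)(n+1)-(m+n+1)=mn.$$
The same argument applies to $E'$. By (2.5),
$$b_1(\Sigma)\le b_1(\partial E)\le2mn.$$

For the lower bound, let the $c_i$ be $\pm2R$ and the midpoints of the gaps of $X$. Choose the $d_j$ in the same way. For $h$ large, the connected graphs $\Gamma$ and $\Gamma'$ of §2.4 lie in $M$ and $M'$, and they meet $S$ and $S'$ respectively. So $\Sigma$ separates them, and its genus is at least $mn$ by Lemma 2.2.

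Since $b_1(\Sigma)=2\,\mathrm{genus}(\Sigma)+\#\{\text{ends}\}-1$, the genus is exactly $mn$ and there is exactly one end. ∎

## 5. Jenkins–Serrin type theorem for infinite data

### 5.1. A regularized problem

Suppose first that $A$ and $B$ are periodic, and let $\mathbb T$ be the corresponding rectangular torus. On the boundary of $N=\mathbb T\times(-T,T)$, put $\chi=1_A(x)$ at the top and $\chi=1_B(y)$ at the bottom. For $p>1$ let
$$J_p(u)=\int_N|\nabla u|^p+\int_{\partial N}|u-\chi|^p.$$
This functional has a unique minimizer $u_p$. It takes values in $[0,1]$ and satisfies
$$\mathcal L_\chi(u_p;\varphi):=\int_N|\nabla u_p|^{p-2}\langle\nabla u_p,\nabla\varphi\rangle+\int_{\partial N}|u_p-\chi|^{p-2}(u_p-\chi)\varphi=0$$
for all $\varphi\in W^{1,p}(N)$.

As $p\to1$, a subsequence of $u_p$ converges in $L^1$ to a minimizer of $J_1$ in $BV$. Indeed, for every smooth $w$,
$$J_1(u_p)\le J_p(w)+O(p-1).$$
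Moreover, $J_1$ is lower semicontinuous, and smooth functions approximate its infimum. By the coarea formula, almost every superlevel set of the limit, at a level in $(0,1)$, also minimizes $J_1$.

### 5.2. A periodic barrier

Fix $a,b\le L/2$ with $ab>4L$. The *cell problem* is the problem above with $\mathbb T=(\mathbb R/2L\mathbb Z)^2$, $A=(-a,a)$ and $B=(-b,b)$.

Its solution $u_p$ is even in $x$ and $y$ by uniqueness. It is also nonincreasing in $|x|$ and $|y|$. To see this, let $\tilde u$ be its reflection in $x=l$, where $0<l<L$. On the strip $l-L<x<l$, the reflected data are at most $\chi$. Test both equations with $(\tilde u-u_p)_+$ on this strip, extended by zero. This gives $\tilde u\le u_p$ there, as required.

**Lemma 5.1.** *There is $h=h(a,b,L)$ such that, for $T>h+1$, each limit $u$ of the cell solutions equals $1$ on*
$$\{|x|<\tfrac a8,\ z>h\}\cup\{|y|<\tfrac b8,\ z<-h\}\cup\{|x|<\tfrac a8,\ |y|<\tfrac b8\}.$$

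*Proof.* Let $E$ be a minimizing superlevel set. Up to a null set it has the form $\{|y|<\omega(|x|,z)\}$, with $\omega$ nonincreasing in $|x|$. Let $m_0$ be the area of the part of $\mathbb T$ where the top and bottom data differ. Comparison with $\{|x|<a,\ z>0\}\cup\{|y|<b,\ z<0\}$ gives
$$J_1(E)\le m_0+8L.\tag{5.1}$$
The quantity $J_1(E)$ is at least the integral over $\mathbb T$ of the variation of $1_E$ on vertical lines, counting the jumps to the boundary data.

Suppose that, for a set of heights of positive measure, the slice of $E$ does not contain $\{|x|<a/2,\ |y|<b/2\}$. These slices then miss $\{a/2<|x|<a,\ b/2<|y|<b\}$, which has area $ab$. Thus $J_1(E)\ge m_0+2ab$, contradicting (5.1). So $E$ contains the column $\{|x|<a/2,\ |y|<b/2\}$.

If a slice does not contain the band $|x|<a/4$, its total variation in $y$ is at least $a$. This variation enters the perimeter with weight $e^z$. Hence, if $h$ is large, (5.1) gives a generic level $z_1\in(h-1,h)$ whose slice contains that band.

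For $0<x<a/4$, define the following quantities, with $z$ ranging over $(z_1,T)$:
$$w(x)=2\operatorname{ess\,sup}_z(L-\omega),\qquad k(x)=\int_{\{\omega<L\}}e^z\,dz,\qquad\mu(x)=2\int(L-\omega)e^{-z}\,dz.$$
Then $\mu\le e^{-2z_1}wk$ and $\mu\le2L$.

Adding $\{|x|<t,\ z>z_1\}$ to $E$ creates area $2\mu(t)$, for almost every $t$. The amount it removes from $J_1$ is at least $4\int_0^tw$, by counting vertical variation. It is also at least $4\int_0^tk$, by counting variation in $y$. Therefore
$$\mu(t)\ge\int_0^t(w+k)\ge2e^{z_1}\,\Psi(t),\qquad\Psi(t):=\int_0^t\sqrt\mu.$$
So $(\sqrt\Psi)'\ge(e^{z_1}/2)^{1/2}$ wherever $\Psi>0$. If $\Psi(a/8)>0$, we obtain
$$\frac{e^{z_1}a^2}{128}\le\Psi(a/4)\le\frac a4\sqrt{2L},$$
which is false for large $h$. Hence $E\supset\{|x|<a/8,\ z>h\}$. The lower part follows by applying $\sigma$. ∎

The next lemma folds this periodic barrier onto unevenly spaced data.

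**Lemma 5.2.** *Let $X$ and $Y$ be periodic, with gaps in $[2a,L]$ and $[2b,L]$, and let $w_p$ be the corresponding minimizer of $J_p$. Let $\phi(x)$ and $\psi(y)$ be the distances to the sets of midpoints of the components of $A$ and $B$. Then*
$$w_p(x,y,z)\ge U(x,y,z):=u_p(\phi(x),\psi(y),z).$$

*Proof.* We have $\phi,\psi\le L$, and the pulled-back data $\chi_U$ satisfy $\chi_U\le\chi$. The torus splits into rectangles, over each of which $U$ is a congruent copy of the restriction of $u_p$ to some $[0,l]\times[0,l']$.

Let $\varphi\ge0$ be a $W^{1,p}$ function over the latter rectangle. Choose cutoffs $\zeta_j(x,y)$ that are nonincreasing in both variables, are supported in $[0,l)\times[0,l')$, and increase to $1$. Test the cell equation with the even extension of $\varphi\zeta_j$. Since $\langle\nabla u_p,\nabla\zeta_j\rangle\ge0$, in the limit this rectangle makes a nonpositive contribution to $\mathcal L_{\chi_U}(U;\varphi)$.

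Summing over the rectangles gives $\mathcal L_{\chi_U}(U;\varphi)\le0$ for all $\varphi\ge0$. Take $\varphi=(U-w_p)_+$ and subtract the equation of $w_p$. The interior and boundary integrals are both nonnegative, so both vanish. Hence $\varphi=0$. ∎

### 5.3. Proof of Theorem 2

**Sufficiency.** After an isometry we may assume $\overline d_X=\overline d_Y=L$. Put $a=\underline d_X/2$ and $b=\underline d_Y/2$, so that $ab>4L$.

Suppose first that the data are periodic, with gaps in the same ranges. By Lemmas 5.1 and 5.2, there is a set $E\subset N$ minimizing $J_1$ that contains
$$\{\phi<\tfrac a8,\ z>h\}\cup\{\psi<\tfrac b8,\ z<-h\}\cup\{\phi<\tfrac a8,\ \psi<\tfrac b8\}.\tag{5.2}$$
Applying the lemmas to $1-w_p$ shows that its complement contains the analogous set for $A'$ and $B'$.

**Assertion.** *For each component $(c-l,c+l)$ of $A$, the set $E$ contains the wedge*
$$\Pi=\{|x-c|<l(1-e^{h-z})\}\cap N.$$

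Put $k=le^h$. The unit field
$$Z=\frac{\operatorname{sgn}(x-c)\,E_1-kE_3}{\sqrt{1+k^2}}$$
is divergence free away from $x=c$, and it is the outer normal on $\partial\Pi\cap N$. The set $Q=E\cap\Pi$ agrees with $\Pi$ near $x=c$. By (2.1) and the minimality of $E$, we have $J_1(Q)\le J_1(\Pi)$.

Let $\vartheta$ be the area of the trace of $\Pi\setminus Q$ on $z=T$, and let $\nu$ be the outer normal of $Q$. The divergence theorem gives
$$J_1(Q)-J_1(\Pi)=\int_{\partial^*Q\cap N}(1-\langle Z,\nu\rangle)+\Big(1-\frac k{\sqrt{1+k^2}}\Big)\vartheta.$$
Hence $\nu=Z$ almost everywhere. So $1_Q$ is constant along the curves on which $y$ and $|x-c|+ke^{-z}$ are constant. Each such curve in $\Pi$ reaches $x=c$, and therefore $Q=\Pi$. ◇

The same statement holds for $B$, and for the complement with $A'$ and $B'$.

For general data, repeat $x_{-2j},\dots,x_{2j}$ periodically, do the same for $Y$, and take $T=j$. The lifts of the resulting sets to Sol₃ are minimizing in any fixed ball once $j$ is large. Since $h$ does not depend on $j$, they subconverge to a minimizing set that contains (5.2) and all the wedges for $A$ and $B$. Its complement contains the corresponding sets for $A'$ and $B'$.

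Each of these two unions is connected. By (M3), a connected area-minimizing boundary $\Sigma$ separates them. The wedges show that $\Sigma$ is a uniform solution. Lemma 2.2 applies for all $m$ and $n$, so its genus is infinite.

**Necessity.** Let $\Sigma$ be a uniform solution, and let $T$ correspond to $\eta=1/3$. For a gap $(x_i,x_{i+1})$ of length $d$, consider the box
$$\Big(x_i-\frac{\rho_i}3,\ x_{i+1}+\frac{\rho_{i+1}}3\Big)\times(0,1)\times(T,T+1).$$
Its two faces $x=\text{const}$ lie on one side of $\Sigma$, while its section through the midpoint of the gap lies on the other. So $\Sigma$ has area at least $2(e^{-T}-e^{-T-1})$ in the box. By minimality, this is at most the area of the other four faces, which is at most $C(T)\,d$. Thus the gaps of $X$, and likewise those of $Y$, are bounded away from zero.

Suppose now that $Y$ has gaps with lengths tending to infinity. After exchanging the two sides if necessary, we may assume that they are components of $B'$. Translate their midpoints to $y=0$ and pass to a limit $E_\infty$. This minimizing set misses $\{z<-T\}$. For $z>T$ it contains the middle thirds of the components of $A$, and it misses those of $A'$.

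The half-space theorem of Daniel, Meeks and Rosenberg [DMR] states that a connected, properly immersed minimal surface in Sol₃ lying on one side of a plane $z=c$ is a plane $z=c'$. Hence $\partial E_\infty$ is a union of such planes, and $1_{E_\infty}$ depends only on $z$. This is a contradiction. The argument for $X$ is the same. ∎
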